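# Uniqueness of the Fermi surface from a single projection and the nesting sheet of LuNi₂B₂C

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positron annihilation evidence for Fermi surface (FS) nesting in LuNi₂B₂C rests on two projections of the momentum density, and the size of the nested region had to be estimated with the help of a band calculation. We prove that a single projection, taken normal to a mirror plane, fixes the three-dimensional shape of a FS whose sheets are analytic, have distinct outlines, and each cut a mirror plane. The sheets may overlap and have any topology. The only ambiguities are a half-period translation of each sheet and, if the positron weights are unknown, a stretch along the projection axis. Parametrized fits to one spectrum converge at the usual statistical rate, even at finite resolution. Under these conditions, the [001] spectrum of LuNi₂B₂C alone determines its nesting sheet.

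---

Several of the rare-earth nickel borocarbides, $R$Ni₂B₂C, order magnetically with a wave vector close to $(0.55,0,0)\,2\pi/a$. Rhee *et al.* traced this modulation to nesting of the Fermi surface (FS) calculated for non-magnetic LuNi₂B₂C [1]. Dugdale *et al.* then observed the relevant sheet by two-dimensional angular correlation of annihilation radiation (2D-ACAR) [2]. From spectra projected along $c$ and $a$, they obtained a nesting vector of $(0.54\pm0.02)\,2\pi/a$. The fraction of the FS involved, $(4.4\pm0.5)\%$, depends on how far the sheet stays flat along the projection axis, and they estimated it with the help of a band calculation.

Later work has made this third dimension the central issue. Photoemission supports the existence of the parallel regions [3], but apparent nesting can be a poor guide to the susceptibility [4]. In YNi₂B₂C, the phonon broadening has been attributed to states near $k_z=\pi/c$, midway between the mirror planes, rather than to conventional nesting [5]. Three-dimensional information is usually extracted from three to six projections by Cormack's method [6], most recently assisted by neural networks, and the measurements can take months [7]. Closest to the present work are the fits of a parametrized FS by Biasini [8] and by Leitner *et al.* [9], the latter tested on three simulated spectra of Cu. These methods are validated by example. Uniqueness is elementary for a symmetric body that each line meets in one interval, since the projection is then its thickness [10]. Where sheets overlap, however, a projection gives only a signed sum of their heights. We know of no earlier proof that they can be separated.

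In this Letter, we prove that one projection separates them. We also identify exactly what the unknown positron wave function leaves undetermined, and show that the inversion is stable for parametrized fits. Our starting point, analytic continuation of an integral around a tangency, goes back to Newton and has been developed for volumes by Vassiliev [11] and for chord lengths by Agranovsky [12]. We combine it with a parity count of the kind used in the mountain-climbing problem [13]. No new measurement or numerical calculation is reported.

Write $\mathbf k=(\mathbf x,z)$, with the "vertical" $z$ axis normal to a mirror plane of the Laue group. If $2h$ is the shortest reciprocal lattice period along $z$, then $z=0$ and $z=h$ are both mirror planes. The coordinate $\mathbf x$ ranges over the torus $B$ defined by the in-plane reciprocal lattice vectors. After Lock-Crisp-West folding [14], the zero-temperature density sampled by the positron is

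$$
\rho(\mathbf k)=\rho_0(\mathbf k)+\sum_j w_j(\mathbf k)\,\Theta\big(-\epsilon_j(\mathbf k)\big). \tag{1}
$$

Here $\rho_0$ comes from the filled bands, the sum is over finitely many bands with energies $\epsilon_j$ measured from the Fermi level, and $w_j$ is the annihilation weight. All these functions are periodic and even in $z$. Apart from a constant factor, the folded spectrum is

$$
P(\mathbf x)=\int_0^h\rho(\mathbf x,z)\,dz . \tag{2}
$$

A *sheet* is a connected component of $\epsilon_j=0$. A *fold* is a point of a sheet at which $\partial_z\epsilon_j=0$, and the *outline* is the set of $\mathbf x$ lying below folds. By symmetry, every point where a sheet cuts a mirror plane is a fold. We call $\rho$ *regular* if two conditions hold.

(i) The functions $\rho_0$ and $w_j>0$ are real-analytic. Each $\epsilon_j$ is continuous, and is analytic with non-zero gradient near its zeros.

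(ii) No vertical line lies in the FS. Except at finitely many $\mathbf x$, the segment $0\le z\le h$ contains at most one fold, counting all bands, and $\partial_z^2\epsilon_j\neq0$ at that fold.

Condition (i) excludes band contacts and saddle points at the Fermi level. It includes the common approximation of a constant weight for each band, and it allows the true $\mathbf k$-dependent weight of a band that touches no other. Condition (ii) lets outlines cross and have cusps, but not coincide along an arc.

We first find what the spectrum shows near the outline. Define the weighted height and its value at the second mirror plane,

$$
u_j(\mathbf x,z)=\int_0^z w_j(\mathbf x,s)\,ds,\qquad H_j(\mathbf x)=u_j(\mathbf x,h). \tag{3}
$$

Reflection in the plane $z=nh$ sends $u_j$ to $2nH_j-u_j$. We drop the band index when the sheet is understood.

Near a fold above a non-exceptional point, the analytic Morse lemma gives $\epsilon=\pm(t^2-\xi)$. Here $t$ is a coordinate along the line and $\xi(\mathbf x)$ is a coordinate across the outline. Two roots, $t=\pm\sqrt\xi$, appear on the side $\xi>0$. Any analytic function evaluated on them takes the form $A\pm\sqrt\xi\,C$, with $A$ and $C$ analytic in $\mathbf x$ on both sides of the outline. We call the second term the *odd part*. It is unique, because $A+tC$ is analytic in $t$ and cannot vanish for $t>0$ without vanishing for $t<0$.

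All other roots on the line are analytic in $\mathbf x$, so

$$
P=P_{\rm an}\pm\Theta(\xi)\,d , \tag{4}
$$

with $P_{\rm an}$ analytic. The function $d$ is the weighted length of that part of the interval between the two roots which lies in $0\le z\le h$. It equals $\sqrt\xi$ times a positive analytic function, and the sign in Eq. (4) says whether the interval is occupied. The spectrum therefore determines the outline, the side $\xi>0$, the sign and $d$. The weighted heights of the two roots, and of their mirror images and periodic repeats, are

$$
u=\begin{cases} nH\pm d & \text{for a fold on the plane } z=nh,\\[2pt] A\pm d/2 & \text{for a fold off the mirror planes.}\end{cases} \tag{5}
$$

The difficulty is that Eq. (4) looks the same in both cases.

Now let $S$ be a sheet that cuts a mirror plane, and put the origin of $z$ on that plane. Repeat $S$ periodically along $z$, take the connected piece that meets $z=0$, and replace $z$ by $u$. This gives the *weighted sheet* $\Sigma$, a connected analytic surface that is closed in $B\times\mathbb R$ and symmetric under $u\to-u$. Two sheets are *equivalent* if they give the same $\Sigma$ for some such choice of origins. When two densities are compared, an outline point is *ordinary* if it is exceptional for neither. Our main result is the following.

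*Let two regular densities $\rho$ and $\rho'$ have the same projection. Let $S$ be a sheet of $\rho$ that cuts a mirror plane above an ordinary point $\mathbf x_0$, and let $S'$ be the sheet of $\rho'$ that folds above $\mathbf x_0$. If $S'$ meets a mirror plane anywhere, then it is equivalent to $S$, and their occupied sides correspond. In particular, if every sheet of both densities meets a mirror plane, the two Fermi surfaces are equivalent sheet by sheet.*

The two densities need not be assumed to have the same number of bands, topology, weights or background.

To prove this, call a locally defined function of $\mathbf x$ a *branch* if its graph lies in $\Sigma$. Branches have three properties.

(a) If $f$ is a branch, so is $-f$.

(b) A branch that extends analytically across the outline remains a branch. The functions $A+\sqrt\xi\,C$ and $A-\sqrt\xi\,C$ are either both branches or neither.

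(c) Near an ordinary point, a branch with a non-zero odd part is one of the functions in Eq. (5), for a fold belonging to $S$.

Property (a) is the mirror symmetry. Property (b) is the identity theorem, applied in $\xi$ and in $t$: an analytic map of a connected domain that sends an open subset into $\Sigma$ sends the whole domain into $\Sigma$. Property (c) holds because $\Sigma$ is locally the graph of an analytic function away from its folds.

Suppose first that the fold of $S'$ above $\mathbf x_0$ lies on a mirror plane, and take that plane as the origin for $\rho'$. By Eqs. (4) and (5), both weighted sheets contain the graphs $u=\pm d$. Being closed, connected and analytic, they coincide. The sign in Eq. (4) matches their occupied sides at $\mathbf x_0$, and hence everywhere.

It remains to exclude the possibility that this fold, $p_*$, lies off the mirror planes. Let $U$ be the component of $S'\cap\{0<z<h\}$ that contains $p_*$. Since $S'$ is connected and meets a mirror plane, $U$ borders on a mirror plane along an arc. For a point $p$ of $S'$ not above the outline, let $v_p(\mathbf x)$ be the weighted height $u'$ of the local piece of $S'$ through $p$. For such $p$ in $U$, define

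$$
\nu(p)=\#\{\,q\in S',\ q\ne p:\ v_p-v_q\ \text{is a branch}\,\}, \tag{6}
$$

where $q$ runs over the same vertical segment $0<z<h$ as $p$. We shall show that $\nu$ has constant parity on $U$, and yet takes both the values 0 and 1.

We need one preliminary fact. Suppose that, near an ordinary point, one of $p$ and $q$ approaches a fold of $S'$ on the plane $z=n'h$, while the other has an analytic weighted height $g$. Then $v_p-v_q$ is not a branch. Indeed, its odd part is $\pm d$, so by (c) a branch would have to equal $nH\pm d$. Comparing analytic parts would give

$$
g=n'H'\pm nH . \tag{7}
$$

The right-hand side is analytic on the whole of $B$. By the identity theorem, $S'$ would then contain a complete graph over $B$. That graph is a compact surface without boundary, so it would be all of $S'$. This is impossible, because a graph has no folds and $S'$ has one.

Away from the outline, $\nu$ is locally constant by the identity theorem. As $p$ crosses above an ordinary point, there are two cases.

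If $p$ does not itself pass through the fold, then every $q$ not involved in the fold keeps its status, by (b). A fold of $S'$ off the mirror planes creates two new points $q$, and by (b) either both are counted or neither is. A fold on a mirror plane creates one new point, which by the preliminary fact is not counted. Thus $\nu$ changes by 0 or 2.

If $p$ does pass through the fold, compare the two points $p_+$ and $p_-$ that lie on either side of it above the same $\mathbf x$. For any other $q$, property (b) shows that $v_{p_+}-v_q$ and $v_{p_-}-v_q$ are both branches or neither. By (a), the same is true of $v_{p_+}-v_{p_-}$ and $v_{p_-}-v_{p_+}$. Thus $\nu(p_+)=\nu(p_-)$.

Each vertical line meets $S'$ finitely often, by analyticity and (ii). Only finitely many points of $U$ therefore lie above exceptional points, and removing them leaves $U$ connected. The parity of $\nu$ is consequently constant on $U$.

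Next to the mirror plane, above an ordinary point, the preliminary fact gives $\nu=0$. Next to $p_*$, the partner of $p$ across the fold gives $v_p-v_q=\pm d$. This is a branch, because $S$ cuts $z=0$ above $\mathbf x_0$. Every other $q$ gives a function with odd part $\pm d/2$. By (c), this could be a branch only if $S$ folded off the mirror planes above $\mathbf x_0$, which (ii) forbids. Hence $\nu=1$ next to $p_*$, and we have a contradiction.

This proves the first assertion. For the second, note that every cut with a mirror plane is a curve, and so lies above some ordinary point. Each sheet of either density thus has an equivalent sheet in the other. Equivalent sheets share an outline, so (ii) makes the correspondence one-to-one, and the proof is complete.

The physical content of equivalence is simple. For a prescribed weight, Eq. (3) can be inverted, and $\Sigma$ gives $S$ exactly once the origin is chosen. For a constant weight, the two choices differ by a translation through $h$. This changes no area, no curvature and no nesting vector within the sheet. For an unknown weight, the in-plane coordinates of every point are still exact. If $w/\bar w$ lies within $1\pm\eta$ for some reference value $\bar w(\mathbf x)$, the heights obey

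$$
|u/\bar w-z|\le\eta\,|z| . \tag{8}
$$

Thus the positron distortion is not amplified by continuing along the sheet.

If $S$ cuts both mirror planes, the reference value is itself fixed by the spectrum. The surface $\Sigma$ then has branches $H\pm d$, and (c) applied to $S'$ gives $H=nH'$ for an integer $n\geq1$. So $S'$ also cuts both planes, and exchanging the two sheets shows that $H=H'$. The line average $\bar w=H/h$ is therefore determined, and only the variation of $w$ along $z$ is left unknown. In particular, such a sheet is recovered exactly when its weight is an unknown constant.

Each hypothesis is needed. An ellipsoid centered on a mirror plane has the same projection as two ellipsoids of half its height at $\pm z_0$, so the condition on $S'$ cannot be dropped. Two concentric ellipsoids with the same equator violate (ii), and only the sum of their heights is measured. Smoothness cannot replace analyticity, since a small bump on one sheet can be canceled by a dent on another above it. Finally, take any odd analytic change of coordinate $z\to\phi(\mathbf x,z)$ with $\partial_z\phi>0$ that respects the period. Applying it to a band, while dividing the weight by $\partial_z\phi$, leaves $P$ unchanged. The stretch allowed by equivalence is therefore a real ambiguity.

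Real spectra are blurred, binned and noisy, and we now show that the determination survives in parametrized fits of the kind used in Refs. [8,9]. Let the $\epsilon_j$ be finite Fourier series depending analytically on parameters $\lambda$ in a compact convex set $K$, with the weights and background prescribed. Assume that every member of the family is regular, with all its sheets meeting mirror planes. Assume also that the parameters are not redundant: no two members are equivalent sheet by sheet, and no non-zero $\delta\lambda$ leaves the FS stationary to first order. Let $F(\lambda)=G*P_\lambda$, where $G$ is a Gaussian resolution function of any width. Then, for the true value $\lambda_0$, there is a $\kappa>0$ such that

$$
\|F(\lambda)-F(\lambda_0)\|\ge\kappa\,|\lambda-\lambda_0|\qquad\text{for all }\lambda\in K, \tag{9}
$$

where $\|\cdot\|$ is the $L^2$ norm on $B$.

As is usual for finite-dimensional inverse problems [15], it suffices to show that both $F$ and its derivative are injective. No Fourier coefficient of $G$ vanishes, so the main result shows that $F(\lambda)=F(\lambda_0)$ only if $\lambda=\lambda_0$. The map $F$ is smooth because $\nabla\epsilon_j\ne0$ on the FS. Its derivative is $G*\delta P$, with

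$$
\delta P(\mathbf x)=-\sum_{\text{roots in }0<z<h}\frac{w_j\,\delta\epsilon_j}{|\partial_z\epsilon_j|}. \tag{10}
$$

This function is integrable, being the projection of the surface density $-w_j\delta\epsilon_j/|\nabla\epsilon_j|$. If $G*\delta P=0$, then $\delta P=0$ off the outline.

Consider an ordinary point where a given sheet cuts a mirror plane. The terms of Eq. (10) not involved in the fold are analytic there. Their sum vanishes for $\xi<0$, and hence also for $\xi>0$. The one remaining term must then vanish, so $\delta\epsilon_j=0$ on an open piece of the sheet, and therefore on all of it. This holds for every sheet, so $\delta\lambda=0$. Equation (9) now follows near $\lambda_0$ from Taylor's theorem, and on the rest of $K$ from compactness.

Let $\Pi$ denote averaging over pixels of diameter $\Delta$. Since $\nabla_{\mathbf x}\partial_\lambda F$ is bounded on $K$, binning changes $F(\lambda)-F(\lambda_0)$ by at most $C_1\Delta|\lambda-\lambda_0|$ in norm. Equation (9) therefore holds for $\Pi F$, with constant $\kappa/2$, whenever $\Delta\le\kappa/2C_1$. With $N$ Poisson counts on such a grid, the normalized data are $\Pi F(\lambda_0)+e$, where $\langle\|e\|^2\rangle\le C_2/N$. A least-squares fit $\hat\lambda$ satisfies $\|\Pi F(\hat\lambda)-\Pi F(\lambda_0)\|\le2\|e\|$, and so

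$$
\big\langle|\hat\lambda-\lambda_0|^2\big\rangle\le\frac{16\,C_2}{\kappa^2N}. \tag{11}
$$

The whole FS is thus located with an error of order $N^{-1/2}$ from one spectrum. The constant $\kappa$ depends on the family and on the resolution, and may be small. We have not estimated it, and we claim no rate for an unrestricted analytic FS.

We now return to LuNi₂B₂C, for which the [001] projection has $h=2\pi/c$. The nesting sheet cuts the (001) plane through $\Gamma$, in the section drawn in Fig. 4 of Ref. [2]. Given regularity and the qualitative fact that the sheet reaches this plane, the exact [001] spectrum determines the entire sheet up to equivalence. This includes the region near $k_z=\pi/c$ singled out in Ref. [5]. No calculated dispersion is required.

Because $k_x=0$ is also a mirror plane, each point of the FS is joined to its image by the vector $(2k_x,0,0)$. The set of points nested to within a given tolerance is therefore identified exactly, whatever the weights, and its heights obey Eq. (8). For a known constant weight, its area is determined exactly. The first quantity that a caliper misses can be read directly from Eq. (4). At a cut with the mirror plane, the out-of-plane radius of curvature is

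$$
r=\lim_{\xi\to0^+}\frac{d^2}{2w^2\xi}, \tag{12}
$$

where $\xi$ is taken as the distance from the outline.

The second spectrum of Ref. [2] cannot remove the remaining translation. In the body-centered lattice, a shift by $(0,0,2\pi/c)$ is the same as a shift by $(2\pi/a,0,0)$, so it is invisible along both measured directions. Moreover, a pocket on the zone edge between $M$ and $R$ that lies wholly between the (001) mirror planes is not covered by the [001] result. A more informative direction is [110]. Its mirror planes, $k_x+k_y=2\pi n/a$, contain both $\Gamma$ and the zone edges, and so cut all the small pockets. If they also cut each component of the large sheet, and regularity holds along this direction, one [110] spectrum determines the complete FS up to equivalence.

In conclusion, we have shown that a single 2D-ACAR projection normal to a mirror plane determines the three-dimensional form of overlapping FS sheets, up to ambiguities that we have identified exactly. For LuNi₂B₂C, this extends what the spectrum fixes from a nesting vector to the whole nesting sheet. The result is conditional on regularity, which we have not checked against the band structure of this compound. It does not supply a revised value of the nested fraction, which requires a new analysis of the measured spectra, and it does not decide whether nesting drives the magnetic order.

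---

[1] J. Y. Rhee, X. Wang and B. N. Harmon, Phys. Rev. B **51**, 15585 (1995).

[2] S. B. Dugdale, M. A. Alam, I. Wilkinson, R. J. Hughes, I. R. Fisher, P. C. Canfield, T. Jarlborg and G. Santi, Phys. Rev. Lett. **83**, 4824 (1999); cond-mat/9907180.

[3] P. Starowicz *et al.*, Phys. Rev. B **77**, 134520 (2008).

[4] M. D. Johannes and I. I. Mazin, Phys. Rev. B **77**, 165135 (2008).

[5] P. Kurzhals *et al.*, Nat. Commun. **13**, 228 (2022); arXiv:2201.05894.

[6] G. Kontrym-Sznajd, Low Temp. Phys. **35**, 599 (2009); arXiv:0810.0641.

[7] G. F. B. Lovric, B. Drury, C.-B. Schönlieb, S. B. Dugdale and A. Biguri, arXiv:2607.13107 (2026).

[8] M. Biasini, Physica B **275**, 285 (2000).

[9] M. Leitner, J.-A. Weber and H. Ceeh, New J. Phys. **18**, 063033 (2016); arXiv:1505.02572.

[10] R. J. Gardner, *Geometric Tomography*, 2nd ed. (Cambridge University Press, 2006).

[11] V. A. Vassiliev, Bull. London Math. Soc. **47**, 290 (2015); arXiv:1407.7221.

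[12] M. Agranovsky, arXiv:2102.12275 (2021).

[13] J. E. Goodman, J. Pach and C. K. Yap, Amer. Math. Monthly **96**, 494 (1989).

[14] D. G. Lock, V. H. C. Crisp and R. N. West, J. Phys. F **3**, 561 (1973).

[15] L. Bourgeois, C. R. Math. **351**, 187 (2013).
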